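\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Small trades in Steiner triple systems and latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a Steiner triple system or a latin square of order $n$, and let
$T$ be any triple. The paper shows that $T$ can be made into a block by
changing $O(\log n\,(\log\log n)^{10})$ blocks of $S$, and that
$\Omega(\log n/\log\log n)$ changes are sometimes needed. So the worst-case
cost of a local change is $(\log n)^{1+o(1)}$ for both kinds of design. In
particular, Cavenagh's conjecture on the smallest latin trade holds up to a
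power of $\log\log n$, as does its analogue for Steiner triple systems. It
is also shown that trades of this size connect all latin squares of
order~$n$.
\end{abstract}

\section{Introduction}

Let $S$ be a Steiner triple system of order $n$: a set of triples, called
\emph{blocks}, from a set of $n$ points, such that every pair of points
lies in exactly one block. A latin square of order $n$ has the same
definition, except that there are three classes of $n$ points (rows,
columns and symbols), and the points of a pair or triple must come from
distinct classes. We use the word \emph{system} for either object. If $S$
and $S'$ are distinct systems on the same points, $S\setminus S'$ is a
\emph{trade} in $S$. We assume throughout that $n$ is sufficiently large,
and all implied constants are absolute. Define
\[
\lambda(n)=\log n\,(\log\log n)^{10}.
\]

Our main result is the following:

\begin{theorem}
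\label{thm:insert}
For any system $S$ of order $n$ and any triple $T$, there is a system $S'$
on the same points with $T\in S'$ and $|S\setminus S'|=O(\lambda(n))$.
\end{theorem}

Taking $T\notin S$, we see that every system contains a trade of size
$O(\lambda(n))$. Cavenagh~\cite[Conjecture~4.25]{CavThesis} conjectured
that every latin square contains a trade of size $O(\log n)$. We fall short
of this conjecture by the factor $(\log\log n)^{10}$. The best earlier
bound that we know is $8\sqrt n$, due to Cavenagh and Ramadurai~\cite{CR},
and for Steiner triple systems we know of no earlier bound that is
sublinear.

The same methods give a set of small moves that connects all latin squares.

\begin{theorem}
\label{thm:connect}
Any two latin squares of order $n$ are joined by a sequence of latin
squares in which consecutive squares differ in $O(\lambda(n))$ cells.
\end{theorem}

Both theorems are sharp up to a power of $\log\log n$. For
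Theorem~\ref{thm:connect} this is shown by the cyclic groups of prime order
(see Section~\ref{sec:background}). For Theorem~\ref{thm:insert} it is
shown, at every large admissible order, by Theorem~\ref{thm:lower} below.

The paper is arranged as follows. Section~\ref{sec:background} describes
earlier work and outlines the argument. Section~\ref{sec:flips} introduces
flips of polygons, which generate our trades. Sections~\ref{sec:distinct}
and~\ref{sec:random} show that certain long sequences of flips rarely use a
block twice. In Section~\ref{sec:walks} we close such a sequence up, so
inserting almost any triple. Theorems~\ref{thm:insert}
and~\ref{thm:connect} are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:comments} contains the lower bound and some open problems.

\section{Background and motivation}
\label{sec:background}

The classical way to alter a system is to switch a cycle, exchanging two
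points along a chain of blocks; see Grannell, Griggs and Murphy~\cite{GGM}.
Any triple can be inserted in this way, but the cycle may have length
linear in $n$. Trades of bounded size need not exist, because there are
Steiner triple systems and latin squares of arbitrarily high girth, as
Kwan, Sah, Sawhney and Simkin~\cite{KSSS,KSSS2} have shown.

More is known for the addition table of $\bZ_n$. If $p$ is the least prime
dividing $n$, every trade in this square has size at least $e\log p+3$
(Dr\'apal and Kepka~\cite{DK}, Cavenagh~\cite{Cav}), and
Szabados~\cite{Sz} found trades of size at most $5\log_2n$ by dissecting
equilateral triangles. These arguments rely on the group structure.

Jacobson and Matthews~\cite{JM} obtained moves of bounded size by enlarging
the set of squares. An \emph{improper latin square} gives each triple a
weight in $\{-1,0,1\}$, with exactly one weight $-1$, so that the triples
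containing any given pair have total weight $1$. They proved that any two
latin squares of order $n$ are joined by a sequence of proper or improper
squares, in which each step changes the weights of eight triples. The known
connecting moves between proper squares~\cite{JM,Pitt} can have linear
size. Cameron~\cite{Cam} proposed a similar chain for Steiner triple
systems.

Our trades are tori, traced out by a polygon with $O(\log\log n)$ vertices.
The polygon moves by flips, which are close relatives of the
Jacobson--Matthews move. We must make it return to its starting point
without using any block twice. To control repetitions we follow its
dependence on its extreme coordinates, as in the theory of permutive
cellular automata~\cite{Hed}. To close it up we count closed walks and
apply the Cauchy--Schwarz inequality. This idea is due to
Janzer~\cite{Jan}, and has been developed by Janzer and Sudakov~\cite{JS}
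and by Kim, Lee, Liu and Tran~\cite{KLLT}. Their graphs are undirected,
whereas a flip cannot be undone by another flip. We overcome this by
showing that reversing the polygon, which transposes our transition matrix,
is a short product of flips and inverse flips.

\section{Flips of polygons}
\label{sec:flips}

Fix a system $S$. Let $V_0,V_1,V_2$ be the three classes if $S$ is a latin
square, and three copies of the point set otherwise. For $x$ and $y$ in two
of these sets, let $x*y$ be the third point of their block, regarded as an
element of the remaining set. So $x*y=y*x$ and $(x*y)*y=x$. In the Steiner
case we put $x*x=x$, and call $\{x\}$ a \emph{degenerate} block.

Let $m=\lceil50\log_2\log n\rceil$, and let $k$ be the least integer with
$k\ge10^6m$ and $k\equiv6\pmod{12}$. The elements of $\bZ_k$ are
\emph{sites}, and \emph{edge} $a$ joins the sites $a$ and $a+1$. A
\emph{profile} is a map $h:\bZ_k\to\bZ$ with $|h(a+1)-h(a)|=1$ for all $a$.
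Its local maxima are \emph{peaks} and its local minima are \emph{valleys}.
Edge $a$ is \emph{occupied} (by a \emph{particle}) if $h(a+1)<h(a)$, and
\emph{empty} otherwise. A \emph{polygon} with profile $h$ is a sequence $x$
with $x_i\in V_{h(i)\bmod3}$. There are two kinds of flip.
\begin{itemize}
\item A \emph{down-flip} at a peak $i$ lowers $h(i)$ by $2$ and replaces
$x_i$ by $x_i*x_{i+1}$. The particle on edge $i$ moves one step left.
\item An \emph{up-flip} at a valley $i$ raises $h(i)$ by $2$ and replaces
$x_i$ by $x_i*x_{i-1}$. The particle on edge $i-1$ moves one step right.
\end{itemize}
A flip that moves a particle from edge $a$ is said to be \emph{on} this
edge, and it \emph{uses} the block $\{x_a,x_{a+1},x_a*x_{a+1}\}$. Its
\emph{triple} consists of the old and new points at the flipped site,
together with the point at the neighbouring site that was not used. Flips
are bijections, so they take a uniformly random polygon to a uniformly
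random polygon.

In the free abelian group on unordered pairs of points (repeated points
allowed), put $\partial x=\sum_a(h(a+1)-h(a))[x_ax_{a+1}]$. A flip adds to
$\partial x$ the three pairs of its block, and subtracts the three pairs of
its triple. So we have the following principle:
\begin{quote}
$(*)$ If a sequence of flips returns to its starting polygon and uses
distinct non-degenerate blocks, then its triples cover the same pairs as
its blocks, each exactly once.
\end{quote}

Let $h_0$ be $1$ at even sites and $0$ at odd sites, and let $X$ be the set
of polygons with this profile. We identify $h_0$ with $h_0+6$. A
\emph{word} is a sequence of flips, acting on the right. When peaks and
valleys alternate, the \emph{layer} $U$ flips every valley and the layer
$D$ flips every peak. For a valley $i$, let $\sigma_i$ be the up-flip at
$i$ followed by the down-flip at $i$. For $0\le h\le5$, and $i$ a valley
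after $h$ up-layers, define the permutation $\beta_{h,i}=U^h\sigma_iU^{-h}$
of $X$.

Define the \emph{reversal} $N$ by $(Nx)_i=x_{-i}$. If a flip at $i$ takes
$x$ to $y$, then a flip of the other kind at $-i$ takes $Ny$ to $Nx$, with
the same block and the same triple. So a word $w$ from $x$ to $y$ has a
\emph{mirror} $w^*$ from $Ny$ to $Nx$. Note that $U^*=D$.

\begin{lemma}
\label{lem:reversal}
As a permutation of $X$, the reversal $N$ is a product of $O(k^3)$ factors
of the form $\beta_{h,i}^{\pm1}$ or $U^{\pm6}$.
\end{lemma}
\begin{proof}
Up-flips at distinct valleys commute, so all sequences of up-flips and
their inverses leading from $h_0$ to a profile $s$ give the same bijection
$R_s$. If a down-flip $d$ at $i$ leads from $s$ to $s'$, then
$R_sdR_{s'}^{-1}=R_{s'}\sigma_iR_{s'}^{-1}$. This depends only on $i$ and
$s'(i)$, since $\sigma_i$ commutes with flips outside $\{i-1,i,i+1\}$. So
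it is the conjugate of some $\beta_{h,i}$ by a power of $U^6$. Hence a
sequence of $\ell$ flips and inverse flips from $h_0$ to $h_0-6$, with
bounded heights, is a product of $O(\ell)$ permitted factors.

Suppose some disjoint pairs $\{j,j+1\}$ of sites are chosen. Allow
down-flips at $j$, up-flips at $j+1$, and their inverses. Then any paired
valley can be raised and any paired peak lowered. The block through $x_j$
and $x_{j+1}$ never changes, so the two points are determined by their
heights modulo $3$. Two profiles of the same parity that agree at the
unpaired sites are joined by such moves: raise each to their pointwise
maximum, always flipping a lowest site that is still too low.

Let $\pi_i$ exchange the points at sites $i$ and $i+2$. Take $i$ odd and
$j$ even, at distance at least $12$. The sites outside $\{i,i+1,i+2\}$ and
$\{j,j+1,j+2\}$ form two arcs of even length, which we pair off once and
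for all. On the two triples of sites, we move through the heights
\begin{align*}
&(0,1,0),\ (-2,-1,0),\ (-2,-3,-4),\ (-6,-5,-4),\ (-6,-5,-6)\quad\text{and}\\
&(1,0,1),\ (1,0,-1),\ (-3,-2,-1),\ (-3,-4,-5),\ (-5,-6,-5)
\end{align*}
respectively. At each stage, the middle site of a triple is paired with the
end site whose height changes. The intermediate profiles are extended over
the arcs with bounded heights, and the last profile is $h_0-6$. The points
on the arcs are restored. Starting from $(a,z,b)$, the two triples pass
through
\begin{align*}
&(z,a*z,b),\ (z,b,a*z),\ (b,z,a*z),\ (b,z,a)\quad\text{and}\\
&(a,z,z*b),\ (z,a,z*b),\ (z,z*b,a),\ (b,z,a).
\end{align*}
So $\pi_i\pi_j$ is a product of $O(k)$ permitted factors. The restriction
on distance can be dropped, since
$\pi_i\pi_j=(\pi_i\pi_{j'})(\pi_{i'}\pi_{j'})(\pi_{i'}\pi_j)$ for $i'$ odd
and $j'$ even. As $k/2$ is odd, $N$ permutes the odd sites and the even
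sites with the same sign. So $N$ is a product of $O(k^2)$ elements
$\pi_i\pi_j$, and the lemma follows.
\end{proof}

\section{Words that use distinct blocks}
\label{sec:distinct}

A \emph{round} is a word from $h_0$ to $h_0$, determined by a set of odd
sites called \emph{early}. The other odd sites are \emph{normal}. In order,
we flip the early sites up, the early sites down, the even sites down, the
normal sites down, the normal sites up, and the even sites up. If the round
takes $x$ to $z$, then for $i$ odd and $j$ even we have
\begin{equation}
\label{eq:round}
\begin{gathered}
z_i=\begin{cases}(x_i*x_{i-1})*x_{i+1}&\text{if $i$ is early,}\\
(x_i*y_{i+1})*y_{i-1}&\text{if $i$ is normal,}\end{cases}\qquad
z_j=y_j*z_{j-1},\\
\text{where }y_j=\begin{cases}x_j*z_{j+1}&\text{if $j+1$ is early,}\\
x_j*x_{j+1}&\text{if $j+1$ is normal.}\end{cases}
\end{gathered}
\end{equation}
A \emph{scrambler} $\sB$ consists of $24m+1$ rounds. In each even-numbered
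round, each site congruent to $1$ modulo $6$ is early with probability
$1/2$, independently. No other site is early. In this section the choices
are fixed, and only the starting polygon is random.

Every point that appears during a word is a function of the polygon at any
given time. We only consider words with at most $k/20$ layers and rounds,
so each such function involves a short arc of sites, and `left' and `right'
make sense. At either end of a scrambler, each block that it uses involves
at most $200m$ consecutive sites.

A point is \emph{led} by $b$ at a given time if it involves no site to the
left of $b$, and is a bijective function of $x_b$ when the other
coordinates are fixed. A block is led by $b$ if none of its points involves
a site to the left of $b$, and one of them is led by $b$. We define
\emph{right-led} symmetrically. Moving the time across a flip at $i$, in
either direction, substitutes $x_i*x_{i+1}$ or $x_i*x_{i-1}$ for $x_i$. So
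crossing a down-flip does not change the leader. Crossing an up-flip at $i$
changes the leader $i$ to $i-1$, and leaves any leader other than $i-1$ and
$i$ unchanged. The symmetric rules hold for right-leaders.

Two blocks are \emph{separated} if they coincide with probability at most
$3/n$. This holds if one has a point that is bijective in a coordinate
which the other does not involve. In particular, it holds if they have
different leaders at some time.

An \emph{ascent} (or \emph{descent}) is a maximal run of up-flips (or
down-flips). Going backwards through an ascent, a leader $b$ with edge $b$
occupied simply follows the particle on that edge. Call a word
\emph{regular} if it is a concatenation of scramblers, words $U^r$ with
$r\ge2$, and words $D^r$ with $r$ even. In a regular word:
\begin{itemize}
\item A descent restores the set of occupied edges. Either it lowers each
site once (it is \emph{short}), or it and the adjacent flips form whole
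layers.
\item In an ascent, every particle moves and every edge is occupied at some
time. Every site is raised, except for the early sites of the round in
which the ascent begins.
\end{itemize}

\begin{lemma}
\label{lem:regular}
The blocks used by any two flips of a regular word are separated.
\end{lemma}
\begin{proof}
Let the blocks be $e$ and $e'$, with $e$ used first. We claim that at any
time before $e'$ that lies in an ascent (ends included), $e'$ is led by a
site $b$ such that either edge $b$ is occupied, or $e'$ is used on edge $b$
in the next descent and this edge stays empty until that descent. We call
the second case \emph{exceptional}.

Once the leader is on an occupied edge, it remains so at all earlier times
in ascents. This proves the claim when $e'$ comes from an up-flip. Suppose
$e'$ comes from a down-flip on edge $b$. It is led by $b$ at the start of
its descent. If edge $b$ is then empty, the leader stays at $b$ as we go
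back to the up-flip at $b+1$ that last vacated the edge. Just before this
flip, $e'$ is still led by $b$. Indeed, if the descent is short, the
coordinate $x_b$ is a point of $e'$. Otherwise the flip is in the last
layer of the ascent, and the point of $e'$ that was led by $b+1$ is now led
by $b$. So the claim holds.

Suppose that $e$ comes from an up-flip on edge $a$. Just after this flip,
$e$ is led by $a$ and edge $a$ is empty. So the blocks have different
leaders, unless we are in the exceptional case with $b=a$. In that case, at
the start of the next descent $e$ involves only the sites $a$ and $a+1$.
The particle that uses $e'$ arrives from the right, so $e'$ has a point
right-led by a site beyond $a+1$. Hence the blocks are separated. The
symmetric argument deals with two flips in the same descent.

Now suppose that $e$ comes from a down-flip on edge $a$, and that $e'$ is
used after this descent. At the end of the descent $e$ is led by $a$, so we
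may assume that $e'$ is too. Then edge $a$ is occupied. Let $f$ be the
up-flip that next moves this particle. If $e'$ is used by $f$, then just
after $e$ is used $e'$ has a point right-led by a site beyond $a+1$, and we
are done. Otherwise, just after $f$, either $e'$ is led by $a+1$ or we are
in the exceptional case with $b=a$.

In the first case it suffices to find a point of $e$ that is bijective in
$x_a$ at this time. If the descent was short, the coordinate $x_a$ is such
a point. If not, $f$ is in the first layer of the ascent, and we take the
point of $e$ that was led by $a+1$.

In the second case site $a$ is not raised, so it is early in the round that
uses $e$. In the notation of~\eqref{eq:round}, $e$ contains $x_{a+1}$.
Since $a+2$ is normal,
\[
x_{a+1}=y_{a+1}*\bigl((z_{a+2}*y_{a+1})*(z_{a+3}*z_{a+2})\bigr),
\quad\text{where }y_{a+1}=z_{a+1}*z_a.
\]
This is bijective in $z_{a+3}$. The next round has no early sites, so $e'$
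is the block through $z_a$ and $z_{a+1}*z_{a+2}$. Thus the blocks are
separated.
\end{proof}

We also need words containing $\sigma_i$, and these are not regular.

\begin{lemma}
\label{lem:special}
Let $r'\ge500m$. The blocks used by any two flips of
$U^r\sigma_iD^2U^{r'}\sB$ are separated.
\end{lemma}
\begin{proof}
Let $0$ and $0'$ be the times just before and after $\sigma_i$. Unless we
say otherwise, we work with the polygon $x$ at time $0$. The effect of
$\sigma_i$ is to replace $x_i$ by $q=(x_i*x_{i-1})*x_{i+1}$.

The block used on edge $a$ in the $\ell$th last layer of $U^r$ is led by
the valley $p=a-\ell+1$, and each of its points is right-led by $a$ or
$a+1$. If $\ell=1$, it is the block through $x_p$ and $x_{p+1}$. If
$\ell\ge2$, two of its points are led by $p$ and the third by $p+2$.

The word $\sigma_i$ uses the block $\kappa_1$ through $x_{i-1}$ and $x_i$,
and the block $\kappa_2$ through $q$ and $x_{i+1}$. Both are led by the
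peak $i-1$, so they are separated from the blocks of $U^r$. They are
separated from each other by $x_{i+1}$. At time $0'$, the block $\kappa_2$
lies on the sites $i$ and $i+1$, as if it had been used by a preceding
up-layer. So Lemma~\ref{lem:regular} separates it from all later blocks.

By Lemma~\ref{lem:regular} again, it remains to consider a block $e$ that
is $\kappa_1$ or is used by $U^r$, and a block $e'$ used after $\sigma_i$.
Let $p$ be the leader of $e$, and let $b$ be the leader of $e'$ at time
$0'$. By the claim in the previous proof, $b$ is a peak unless $e'$ is used
on edge $b$ in the second down-layer.

Suppose that $b\notin\{i-1,i\}$. Then $e'$ is also led by $b$ at time $0$,
so we may assume that $b=p$ is a valley. Now $e'$ contains $x_p$ and a
point right-led by a site beyond $p+1$. The latter point separates the
blocks if $\ell=1$. If $\ell\ge2$, then $x_p$ separates them, as every
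point of $e$ is right-led by a site beyond $p$.

Suppose that $b\in\{i-1,i\}$, and that $e'$ is used in $D^2$ or in the next
layer. Writing $y=x_{i+1}*x_{i+2}$, we see that $e'$ is the block through
$x_{i-1}$ and $q$, or through $q$ and $y$, or through $x_{i-1}*q$ and
$q*y$. Each of these is led by $i-1$ and has a point right-led by a site
beyond $i$, so is separated from $e$.

In the remaining cases $b=i-1$. Then $e'$ involves no site to the left of
$i-1$, so we may assume that $p\ge i-1$.

Suppose $e'$ is used in a later layer of $U^{r'}$, on an edge $a'\ge i$.
Its point $v$ at site $a'+1$ is led by $i+1$. Its point at whichever of
$a'$ and $a'+1$ has the parity of $i$ is right-led by a site beyond $i+1$.
So we are done if $p>i+1$, or if $e$ involves no site beyond $i+1$.
Otherwise $p=i$ and $\ell\ge2$. Then two points of $e$ are bijective in
$x_i$, which $v$ does not involve, and the third does not involve
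$x_{i+1}$. So $v$ equals each of them with probability at most $1/n$.

Finally, suppose $e'$ is used by $\sB$, and let time $1$ be the start of
$\sB$. At time $1$, the block $e'$ involves only sites in
$J=[i+r'-2,\,i+r'+200m]$. So at time $0$ it involves no site beyond
$\max J+2$, and we may assume that $p\le\max J+2$. If $e$ involves no site
beyond $i+1$, then at time $1$ it involves none beyond $i+3$, and we are
done. Otherwise $e$ has a point led by a valley $p'$ with
$i+2\le p'\le\max J+2$. At time $1$ this point is led by $p'-r'<\min J$,
and so the lemma is proved.
\end{proof}

\section{Random words}
\label{sec:random}

Norms of functions are $L^2$ norms for the uniform probability measure. A
function is \emph{local} if it involves an arc of at most $k/4$ sites. Let
$\cH_b$ be the space of functions on such an arc that involve no site to
the left of $b$, and that have mean zero in $x_b$ when the other
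coordinates are fixed. These spaces are mutually orthogonal, and every
local function of mean zero is a sum of components in them.

\begin{lemma}
\label{lem:buffer}
Suppose $f$ and $g$ each involve at most $w$ consecutive sites, and
$4w\le r\le k/20$. Then $f(x)$ and $g(xU^r)$ are independent.
\end{lemma}
\begin{proof}
Let $J$ and $J'$ be the two intervals of sites. Up-flips and their inverses
only read sites to the left. So if $J$ and $J'$ are disjoint, the functions
involve disjoint sets of sites at the start or at the end of $U^r$.

Otherwise, it suffices to show that they are uncorrelated whenever $f$ has
mean zero. We rewrite $f$ in terms of the polygon after each successive
layer. A component in $\cH_b$ with $b$ a valley passes into $\cH_{b-1}$,
and $b-1$ is then a valley. A component in $\cH_b$ with $b$ a peak splits
into a component in $\cH_b$, where $b$ is now a valley, and components in
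spaces $\cH_{b'}$ with $b<b'\le\max J$. So after $w$ layers all components
belong to valleys. After $r$ layers they lie in spaces $\cH_b$ with
$b\le\max J-(r-w)<\min J'$, and so are orthogonal to $g$.
\end{proof}

\begin{lemma}
\label{lem:decay}
Let $(Af)(x)$ be the mean of $f(x\sB)$ over the choice of scrambler. If $f$
has mean zero and involves at most $k/5$ consecutive sites, then $\|Af\|$
and $\|A^{\top}f\|$ are at most $2^{1-m}\|f\|$.
\end{lemma}
\begin{proof}
Consider a round from $x$ to $z$. Let $i$ be odd, and let $g(z)$ lie in
$\cH_{i+1}$. By~\eqref{eq:round}, as a function of $x$ it lies in
$\cH_{i-1}$. Fix the coordinates $x_j$ with $j>i$, and the choices at all
sites other than $i$, and put $v=x_{i-1}*x_i$. Then $z_i$ is $v*x_{i+1}$ if
$i$ is early, and $(x_i*y_{i+1})*v$ if $i$ is normal. Since $v$ and $x_i$
are independent and uniform, so are these two values, and so are the two
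values of $z_{i+1}$. The points $z_j$ with $j>i+1$ are fixed. Hence the two
choices at $i$ give orthogonal functions, and averaging over them divides
the norm by $\sqrt2$.

Similarly, if $g(x)$ lies in $\cH_i$, then as a function of $z$ it lies in
$\cH_{i-2}$. Here we use the coordinates just before the last layer of the
round, namely $y_j$ for $j$ even and $z_j$ for $j$ odd. Those to the right
of $i$ determine all $x_j$ with $j>i$, whatever the choice at $i$. Put
$v=y_{i-1}*z_i$. Then $x_i$ is $(z_i*x_{i+1})*v$ if $i$ is early, and
$v*y_{i+1}$ if $i$ is normal. So again the two choices give orthogonal
functions.

In either direction, a component meets a random choice in this way once in
every six rounds. Write $A=A_1A_2$, where $A_1$ corresponds to the first
$12m$ rounds. We have shown that $A_1$ multiplies norms by at most $2^{-m}$
on the sum of the spaces $\cH_b$ with $b$ even, and that $A_2^\top$ does so
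on the sum with $b$ odd. Split $A_2f=g_{\rm even}+g_{\rm odd}$ accordingly.
Then
\[
\|g_{\rm odd}\|^2=\langle A_2^\top g_{\rm odd},f\rangle
\le2^{-m}\|g_{\rm odd}\|\,\|f\|
\]
and $\|A_1g_{\rm even}\|\le2^{-m}\|f\|$. This bounds $\|Af\|$. Splitting
$A_1^\top f$ in the same way bounds $\|A^\top f\|$.
\end{proof}

The same bounds hold for $\sB^*$, whose operator is $NA^\top N$. Let
$\xi_e$ be the indicator function of the event that a given later flip uses
the block $e$. Each $\xi_e$ has mean at most $6/n^2$, and
$\sum_e\|\xi_e\|^2=1$. So Lemma~\ref{lem:decay} gives
\begin{equation}
\label{eq:spread}
\textstyle\sum_e\|A\xi_e\|^2\le5\cdot4^{-m}.
\end{equation}
The same holds with $A^\top$ for an earlier flip.

We now define our random walk. Put $\tau=6000m$. The \emph{buffers} are the
words $U^{2\tau}$ and $U^{2\tau+6}$, together with
\[
Y_h=U^{2\tau+h}D^2U^{600m+2-h}\quad\text{and}\quad
Y_{h,i}=U^{2\tau+h}\sigma_iD^2U^{600m+2-h},
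\]
where $h$ and $i$ are as in the definition of $\beta_{h,i}$. The
\emph{patterns} are
\begin{equation}
\label{eq:patterns}
\sB Y\sB\ \ (Y\text{ a buffer}),\qquad\sB\sB U^{2\tau}\sB,\qquad
\sB U^{2\tau}\sB^*,\qquad\sB^*U^{2\tau}\sB,
\end{equation}
and their mirrors. Let $\Omega=X\times\{+,-\}$. A \emph{move} from $(x,+)$
applies a uniformly chosen pattern that begins with $\sB$, and a move from
$(x,-)$ applies one that begins with $\sB^*$. All scramblers are chosen
independently. The new sign is $+$ if the pattern ends with $\sB$, and $-$
otherwise. A move has $O(k^2)$ flips.

Let $P$ be the transition matrix. Equally many patterns begin, and end,
with each of $\sB$ and $\sB^*$. So $P$ is doubly stochastic. Extend $N$ to
$\Omega$ by letting it change the sign; then $P^\top=NPN$.

\begin{lemma}
\label{lem:poincare}
There exists $K=O(k^7)$ such that
$\|(I-N)f\|^2\le K\langle f,(I-P)f\rangle$ for all real functions $f$ on
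$\Omega$.
\end{lemma}
\begin{proof}
Let $\Delta^2=\langle f,(I-P)f\rangle$, which is half the mean square
change of $f$ in a move. Write $\approx$ for equality up to
$O(\sqrt k\,\Delta)$ in $L^2$, over both the polygon and the scramblers.
Let $f_\pm$ be the two restrictions of $f$. There are $O(k)$ patterns, so
each of them preserves $f$ in this sense.

Comparing $\sB U^{2\tau}\sB$ with $\sB\sB U^{2\tau}\sB$ shows that
$f_+(x\sB)\approx f_+(x)$. Similarly $f_-(x\sB^*)\approx f_-(x)$. The
patterns $\sB Y\sB$ now give $f_+(xY)\approx f_+(x)$ for each buffer $Y$,
and $\sB U^{2\tau}\sB^*$ gives $f_+\approx f_-$. Since
$Y_{h,i}=U^{2\tau}\beta_{h,i}U^{-2\tau}Y_h$, we find that $U^6$ and each
$\beta_{h,i}$ preserve $f_+$ in the same sense. So
$\|(I-N)f\|=O(k^{7/2}\Delta)$ by Lemma~\ref{lem:reversal}.
\end{proof}

\section{Closed walks}
\label{sec:walks}

Fix a set $F$ of at most $3n$ blocks, and let $c$ be a large absolute
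constant. Call a triple $T$ \emph{insertable} if the following holds for
every set $\Phi$ of at most $(\log n)^2$ blocks, none containing two points
of $T$. There is a set $W\subseteq S\setminus(F\cup\Phi)$ with
$|W|\le c\lambda(n)$, and a set $W'$ of triples with $T\in W'$, such that
$W'$ covers the same pairs as $W$, each exactly once.

\begin{lemma}
\label{lem:key}
All but at most $n^3/1000$ triples are insertable.
\end{lemma}
\begin{proof}
Suppose that the set $\cA$ of other triples is larger than this. For each
$T\in\cA$, fix a set $\Phi(T)$ for which the definition fails.

The \emph{central layer} of a pattern in~\eqref{eq:patterns} is the
$\tau$th layer of its buffer; that of a mirror pattern is the mirror of
this layer. For a move $\gamma$, let $W(\gamma)$ be the set of blocks that
it uses. Let $\Phi(\gamma)$ be the union of the sets $\Phi(T)$, over the
triples $T\in\cA$ of its central layer. Both sets are unchanged by taking
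the mirror, and their union has size at most $L=(\log n)^3$.

A sequence of moves is \emph{faulty} if it uses a block twice, or uses a
degenerate block, or uses a block in $F$ or in $\Phi(\gamma)$ for one of
its moves $\gamma$, or has a move with no triple of $\cA$ in its central
layer. By $(*)$, it suffices to find a closed walk that is not faulty and
has $O(\lambda(n))$ flips.

\medskip\noindent\emph{Two consecutive moves.} Put $\delta=(\log n)^{-22}$.
We claim that two consecutive moves from a uniform state are faulty with
probability at most $\delta^2$.

Consider two of their flips. If a whole scrambler (or mirror scrambler)
lies between them, they use the same block with probability $O(2^{-m})$,
by~\eqref{eq:spread} and the Cauchy--Schwarz inequality. If not, then up to
taking mirrors they lie in a word $\sB\sB$, $\sB Y\sB$,
$\sB U^{2\tau}\sB^*$ or $\sB^*U^{2\tau}\sB$. If the first $2\tau$ layers of
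the buffer lie between them, their blocks are independent by
Lemma~\ref{lem:buffer} with $w=1000m$. Otherwise the blocks are separated,
by Lemma~\ref{lem:regular} or Lemma~\ref{lem:special}. (Here we use the
fact that $U^{2\tau}\sB^*$ and $\sB^*U^{2\tau}$ are the mirrors of the
regular words $\sB D^{2\tau}$ and $D^{2\tau}\sB$.)

Next, consider a block $e$ and a central triple $T$. Taking mirrors if
necessary, $T$ comes from an up-flip at a site $i$, and so involves only
the sites $i-1$, $i$ and $i+1$. If a whole scrambler lies between $e$ and
$T$, then $e\in\Phi(T)$ with probability $O(2^{-m}\log n)$,
by~\eqref{eq:spread} as before. If not, and $e$ is used outside the $2\tau$
layers around $T$, then $e$ is independent of $T$ by
Lemma~\ref{lem:buffer}.

So suppose $e$ is used in these layers, on edge $a$. Just before the
central layer, $e$ has a point right-led by $a+1$. It is also led by a peak
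or a valley, according as it is used after or before this time. So $e$ has
a point independent of $T$, unless it is used by the flip at $i$, or on
edge $i$ in one of the two adjacent layers. These three blocks contain two
points of $T$, so they do not lie in $\Phi(T)$. The other blocks lie in
$\Phi(T)$ with probability $O((\log n)^2/n)$.

A given flip uses a degenerate block, or a block of $F$, with probability
$O(1/n)$. A central layer contains $\lfloor k/4\rfloor$ independent uniform
triples, so it misses $\cA$ with probability at most $2^{-m}$. There are
$O(k^4)$ events to consider and $2^{-m}\le(\log n)^{-50}$, so our claim
follows.

For $x\in\Omega$, let $p_x(e)$ be the probability that the second move from
$x$ uses $e$. By~\eqref{eq:spread}, the mean of $\sum_ep_x(e)^2$ is
$O(k^44^{-m})$, which is at most $\delta^4$. Call $x$ \emph{good} if two
moves from $x$ are faulty with probability at most $\delta$, and
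$p_x(e)\le\delta$ for all $e$. By Markov's inequality, all but a proportion
$2\delta$ of states are good.

\medskip\noindent\emph{An almost symmetric matrix.} Let $P_0$ be obtained
from $P$ by keeping only those moves from $x$ to $y$ for which $x$, $y$,
$Nx$ and $Ny$ are all good. We discard a proportion at most $8\delta$ of
moves, and $P_0^\top=NP_0N$. Let $r$ and $r'$ be the row and column sums of
$P-P_0$. Then for any $g$,
\[
\sum_xg(x)\,((I-P_0)g)(x)=\frac12\sum_{x,y}P_0(x,y)(g(x)-g(y))^2
+\frac12\sum_x(r(x)+r'(x))g(x)^2.
\]
Hence $\langle g,(I-P)g\rangle\le2\langle g,(I-P_0)g\rangle$. Put
$s=\lceil2^{10}K\rceil$ and
\[
Q=\frac1s\sum_{j=s+1}^{2s}P_0^j.
\]
We think of $Q$ as a weighted sum of \emph{runs} of between $s+1$ and $2s$
moves. Its row and column sums are at most $1$, and $Q^\top=NQN$. Since
$\|(I-P_0)Q\|\le2/s$, Lemma~\ref{lem:poincare} applied to $Qf$ shows that
\begin{equation}
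\label{eq:symmetric}
\|(I-N)Q\|\le\sqrt{4K/s}\le1/16.
\end{equation}

\medskip\noindent\emph{The number of closed walks.} For $t$ even, let
$\mu_t$ be the maximum of $2^{-j}\tr\Pi$ over all $j\ge0$ and all products
$\Pi$ of $t$ factors $Q$ and $j$ factors $N$, in any order. Transposing
such a product reverses it and conjugates it by $N$, and deleting a factor
from either end cannot decrease its Hilbert--Schmidt norm. So a product $G$
of at least $a$ factors $Q$ and $j$ factors $N$ satisfies
\begin{equation}
\label{eq:HS}
\|G\|_\HS^2\le2^{2j+2}\mu_{2a}.
\end{equation}
For $a=O(\log|\Omega|)$ we have
$\|Q^a\|_\HS\ge\langle1,Q^a1\rangle\ge1-16sa\delta\ge3/4$, and so
$\mu_{2a}\ge1/8$. Also $\mu_4\le|\Omega|=2n^k$. So there is a multiple
$t=2a$ of $4$ with $8\le t=O(k\log n)$ and $\mu_{t-4}\le2\mu_t$.

We claim that $\mu_t=\tr Q^t$. Suppose instead that the maximum is attained
by a product $\Pi$ with $j\ge1$. Since $N^2=I$, no two factors $N$ are
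cyclically adjacent. So we may assume that $\Pi=QNQGG'$, where $G$ and $G'$
each have $a-1$ factors $Q$. By~\eqref{eq:symmetric} and~\eqref{eq:HS},
\[
|\tr(QQGG')-\tr\Pi|\le\tfrac1{16}\|G\|_\HS\|G'\|_\HS
\le\tfrac1{16}2^{j+1}\mu_{t-4}\le\tfrac14\tr\Pi.
\]
So deleting this factor $N$ increases $2^{-j}\tr\Pi$, a contradiction. Thus
the closed walks of $t$ runs have total weight $\mu_t>0$. Moreover,
by~\eqref{eq:HS},
\begin{equation}
\label{eq:halves}
\|Q^b\|_\HS^2\le8\mu_t\quad\text{for all }b\ge a-2.
\end{equation}

\medskip\noindent\emph{Faulty closed walks.} In a faulty closed walk,
either two consecutive moves are faulty, or there are non-consecutive moves
$\gamma$ and $\gamma'$ such that $W(\gamma')$ meets
$W(\gamma)\cup\Phi(\gamma)$. Taking the mirror preserves the weight of a
closed walk. So at the cost of a factor $2$, we may assume that $\gamma$
precedes $\gamma'$ by at most $a$ runs.

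Suppose first that the fault lies within two consecutive runs. Let
$E\le Q^2$ be the matrix of pairs of runs with such a fault. The move
$\gamma'$ is the second move from a good state that is reached after
$\gamma$ has been made. So the row sums of $E$ are $O(s^2L\delta)$. Its
column sums are at most $1$, and so $\|E\|=O(s\sqrt{L\delta})$.
By~\eqref{eq:halves}, these walks have total weight at most
\[
t\,\tr(EQ^{t-2})\le t\,\|E\|\,\|Q^{a-1}\|_\HS^2=O(ts\sqrt{L\delta})\,\mu_t.
\]

Now suppose that the run containing $\gamma$ precedes the run containing
$\gamma'$ by at least two runs, and fix these two positions. Let
$Q_e\le Q$ be the matrix of runs that use $e$. Let $Q'_e\le Q$ be the
matrix of runs with a move $\gamma$ such that
$e\in W(\gamma)\cup\Phi(\gamma)$. Cut the walk into two halves, one of
which starts with the run before that of $\gamma'$. The weight in question
is at most
\[
\sum_e\tr\bigl(QQ_eQ^{a-2}\cdot Q^bQ'_eQ^{a-1-b}\bigr)
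\le\Bigl(\sum_e\|QQ_eQ^{a-2}\|_\HS^2\Bigr)^{1/2}
\Bigl(\sum_e\|Q^bQ'_eQ^{a-1-b}\|_\HS^2\Bigr)^{1/2}
\]
for some $b$. All entries are non-negative and $\sum_eQ'_e\le2sLQ$. So the
second sum on the right is at most $(2sL)^2\|Q^a\|_\HS^2$. The row sums of
$QQ_e$ are at most $2s\delta$, by the definition of a good state. So the
symmetric matrix $\sum_e(QQ_e)^\top QQ_e$ has row sums, and hence norm, at
most $4s^2L\delta$. Thus the first sum is at most
$4s^2L\delta\|Q^{a-2}\|_\HS^2$.

Summing over the positions and using~\eqref{eq:halves}, the faulty walks
have total weight $O(t^2s^2L^{3/2}\delta^{1/2})\mu_t$. This is less than
$\mu_t$, since $ts=(\log n)^{1+o(1)}$. So some closed walk is not faulty.
It has $O(tsk^2)=O(k^{10}\log n)=O(\lambda(n))$ flips, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:insert} and~\ref{thm:connect}}
\label{sec:proofs}

A \emph{partial system} is a set of triples that covers each pair at most
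once. Both theorems follow from the next lemma.

\begin{lemma}
\label{lem:hexagon}
Let $S_0$ be a partial system whose uncovered pairs are the edges of a
hexagon $v_1v_2\cdots v_6$. In the latin case, suppose that the classes of
the $v_i$ repeat with period $3$. Suppose that $|S\setminus S_0|\le3n$ for
some system $S$. Then there is a system $S'$ such that
$|S_0\setminus S'|=O(\lambda(n))$, and such that $S'$ contains every triple
of $S_0\setminus S$ lying within the hexagon.
\end{lemma}
\begin{proof}
We first fill the hexagon using some triples of weight $-1$. Below, each
\emph{new} point is chosen independently and uniformly; in the latin case
it comes from the class needed to complete its triple.
\begin{enumerate}
\item For $i\in\bZ_6$, choose a new point $u_i$ and add
$\{v_i,u_i,v_{i+1}\}$. Remove the triples $\{v_i,u_i,p_i\}$ and
$\{v_{i+1},u_i,q_i\}$ of $S_0$, so defining $p_i$ and $q_i$. Add
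$\{q_{i-1},v_i,p_i\}$.
\item Choose new points $a_i$ and $b_i$, and add $\{p_i,a_i,u_i\}$ and
$\{u_i,b_i,q_i\}$. Every pair is now covered once, except that the edges of
the $30$-cycle $\cdots p_ia_iu_ib_iq_ip_{i+1}\cdots$ are covered twice.
Write this cycle as $y_1y_2\cdots y_{30}$.
\item For each $j$, choose a new point $z_j$, subtract
$\{y_j,z_j,y_{j+1}\}$ and add $\{z_{j-1},y_j,z_j\}$. The doubly covered
cycle is now $z_1z_2\cdots z_{30}$.
\item While this cycle is longer than a triangle, take consecutive points
$z,z',z'',z''',z''''$ on it. Subtract $\{z,z',z''\}$ and
$\{z'',z''',z''''\}$, and add $\{z,z'',z''''\}$. This shortens the cycle by
$3$. Finally, subtract the remaining triangle.
\end{enumerate}
In the latin case the classes repeat with period $3$ round each of these
cycles, so all the triples are legitimate. At the end, the triples on each
pair have total weight $1$. Let $T_1,\ldots,T_{49}$ be the subtracted
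triples; no two of them share a pair.

The points $p_i$ and $q_i$ are injective functions of $u_i$, defined for
all but $O(1)$ values. They are distinct, since $v_iv_{i+1}$ is uncovered
in $S_0$. So with probability $1-O(1/n)$ the construction makes sense and
all its points are distinct. Then no removed triple shares a pair with any
$T_j$.

If a block of $S$ shares a pair with two of the $T_j$, it consists of three
consecutive points $y_j$, or of three named points including some $z_j$. In
both cases one of its points is new and independent of the other two. So
such a block exists with probability $O(1/n)$.

Each $T_j$ equals any given triple with probability at most $6/n^3$. So by
Lemma~\ref{lem:key}, with $F=S\setminus S_0$, all the $T_j$ are insertable
with probability at least $1-294/1000$. Fix a choice with all of these
properties.

For $j=1,2,\ldots,49$ in turn, choose sets $W_j$ and $W'_j$ that insert
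$T_j$. We take $\Phi$ to consist of the removed blocks, the sets $W_l$ with
$l<j$, and the blocks sharing a pair with some $T_l$ with $l>j$. This set
has size $O(\lambda(n))\le(\log n)^2$. By induction, none of its blocks
shares a pair with $T_j$, so the choice is possible.

The sets $W_j$ are disjoint subsets of $S\cap S_0$, and they avoid the
removed triples. Replace each $W_j$ by $W'_j$. This cancels the weights
$-1$, and so gives a system $S'$. The removed triples each contain a point
$u_i$, so they do not lie within the hexagon. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
We may assume that $T\notin S$. Remove the three blocks that share a pair
with $T$, and add $T$. The resulting partial system leaves a hexagon
uncovered, and this hexagon contains $T$. Now apply
Lemma~\ref{lem:hexagon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}]
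Consider an improper square in which $\{r,c,s\}$ has weight $-1$. Choose
triples $\{r,c,s'\}$, $\{r,c',s\}$ and $\{r',c,s\}$ of weight $1$, and let
$S_0$ consist of all the other triples of weight $1$. Then $S_0$ is a
partial latin square that leaves the hexagon $rs'cr'sc'$ uncovered. Its
rows other than $r$ and $r'$ form a latin rectangle. Every latin rectangle
extends to a latin square~\cite{Hall}, so there is a latin square $S$ with
$|S\setminus S_0|\le2n$. By Lemma~\ref{lem:hexagon}, some latin square
agrees with our improper square outside $O(\lambda(n))$ cells.

Join the two given squares by a sequence of Jacobson and Matthews, as in
Section~\ref{sec:background}, and replace each improper square in the
sequence by such a latin square. Consecutive squares then differ in
$O(\lambda(n))$ cells.
\end{proof}

\section{Comments}
\label{sec:comments}

We first show that Theorem~\ref{thm:insert} is close to being sharp, and
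then list some questions that remain.

\subsection{A lower bound}

We use the following result of Kang, Kelly, K\"uhn, Methuku and
Osthus~\cite{KKKMO}. There is a constant $C$ such that, if each triple is
chosen independently with probability $p=C(\log n)^2/n$, then the chosen
triples contain a system with probability tending to $1$. This holds for
latin squares, and for Steiner triple systems with $n\equiv1,3\pmod6$.

\begin{theorem}
\label{thm:lower}
For either kind of system and every large admissible $n$, there is a system
$S$ of order $n$ and a triple $T$ such that
$|S\setminus S'|>\log n/(6\log\log n)$ for every system $S'$ containing
$T$.
\end{theorem}
\begin{proof}
Fix $T$, and choose triples at random as above. With probability tending to
$1$, they contain a system $S$ and do not include $T$.

Suppose that $T\in S'$. Glue the triangles of $S\setminus S'$ to those of
$S'\setminus S$ along their common pairs. We obtain a closed surface with a
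face $2$-coloured triangulation. If the component containing $T$ has $t$
faces of each colour, then it has $3t$ edges, and so at most $t+2$ vertices
by Euler's formula. So some set of $t+2$ points containing $T$ spans $t$
chosen triples. The expected number of such configurations with
$t\le\log n/(6\log\log n)$ is at most
\[
\sum_t(3n)^{t-1}(t+2)^{3t}p^t\le\frac1n\sum_t(\log n)^{5t}
\le n^{-1/6}\log n.
\]
This tends to $0$, and the theorem follows.
\end{proof}

\subsection{Some open problems}

We have not tried to optimise the exponent $10$. However, our polygons need
$\Omega(\log\log n)$ vertices for~\eqref{eq:spread} to be strong enough, so
the method cannot remove the extra factor altogether.

\begin{question}
Does Theorem~\ref{thm:insert} hold with $\log n$ in place of $\lambda(n)$?
\end{question}

A positive answer would prove Cavenagh's conjecture. For Steiner triple
systems, we know of no examples that play the role of the cyclic groups of
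prime order.

\begin{question}
Are there Steiner triple systems of arbitrarily large order $n$ in which
every trade has size $\Omega(\log n)$?
\end{question}

Our proof of Theorem~\ref{thm:connect} uses both the theorem of Jacobson
and Matthews and the completion of latin rectangles.

\begin{question}
Do trades of size $(\log n)^{1+o(1)}$ connect all Steiner triple systems of
order $n$?
\end{question}

\end{document}
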